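\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Adams inequalities for Markov semigroups]{Critical Adams and Onofri inequalities for symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the Adams inequality to hold with a prescribed exponent, the critical one included, in the Sobolev spaces of a symmetric Markov semigroup. For every such semigroup, every order and every $1<p<\infty$, the Adams inequality is equivalent to the Onofri type inequality with the matching constant. If the semigroup has finite dimension in the sense of Varopoulos, we compute the Adams supremum up to a constant factor from one integral of the heat kernel. For $p=2$ only the diagonal of the heat kernel is needed. As applications, we prove that the critical exponent is admissible on a class of self-similar sets containing the Sierpi\'nski gasket and carpet, and we find the sharp Moser and Adams inequalities for the Dunkl operators of an arbitrary finite reflection group.
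\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{n}$ be a bounded domain and let $1\leq m<n$. Functions in the borderline Sobolev space $W_{0}^{m,n/m}(\Omega)$ need not be bounded, but they are exponentially integrable (see Trudinger \cite{t}). The best exponent was found by Moser \cite{mo} for $m=1$ and by Adams \cite{ad} in general.

\begin{theorem}[Moser, Adams]\label{th1.1}
There is an explicit constant $\beta(n,m)$ such that
\begin{equation*}
\sup\left\{\int_{\Omega}e^{\beta|u|^{\frac{n}{n-m}}}dx:\; u\in C_{0}^{\infty}(\Omega),\;\|\nabla^{m}u\|_{n/m}\leq1\right\}<\infty
\end{equation*}
if and only if $\beta\leq\beta(n,m)$. Here $\nabla^{m}$ is $\Delta^{m/2}$ for even $m$ and $\nabla\Delta^{(m-1)/2}$ for odd $m$. In particular, $\beta(n,1)=n|\mathbb{S}^{n-1}|^{\frac{1}{n-1}}$ and $\beta(2m,m)=(4\pi)^{m}m!$.
\end{theorem}

The delicate part of this theorem is the endpoint $\beta=\beta(n,m)$. It has two well-known consequences. By Young's inequality it bounds $\ln\int e^{|u|}$ by the optimal multiple of $\|\nabla^{m}u\|_{n/m}^{n/m}$ plus a constant, which is the type of inequality studied by Onofri \cite{ono} and Beckner \cite{be}. It also gives the exact growth of the $L^{q}$ Sobolev constants as $q\rightarrow\infty$ (see e.g. \cite{rw}).

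All three inequalities make sense in much greater generality. Let $(X,\mu)$ be a $\sigma$-finite measure space and let $L\geq0$ be a self-adjoint operator on $L^{2}(X)$. The semigroup $e^{-tL}$ is called \emph{Markov} if $0\leq f\leq1$ implies $0\leq e^{-tL}f\leq1$. For $\alpha>0$ and $1<p<\infty$ we put $p'=\frac{p}{p-1}$ and
\begin{equation*}
G=(1+L)^{-\alpha/2},\qquad H^{\alpha,p}=G(L^{p}(X)),\qquad \|Gf\|_{\alpha,p}=\|f\|_{p}.
\end{equation*}
The Adams inequality with exponent $\beta>0$ is the statement that
\begin{equation}\label{1.1}
\mathcal{A}(\beta)=\sup_{\|u\|_{\alpha,p}\leq1}\int_{\{|u|\geq1\}}e^{\beta|u|^{p'}}d\mu
\end{equation}
is finite. Since $\|u\|_{p}\leq\|u\|_{\alpha,p}$, it is equivalent to integrate over all of $X$ after removing from the exponential series the powers of $|u|$ below $p$. This reduction to a level set is taken from Lam and Lu \cite{ll}.

Semigroup methods give exponential integrability with some unspecified exponent under very general assumptions (see \cite{bcls,ab}). Sharp exponents are usually obtained from pointwise asymptotics of a Green function and O'Neil's lemma \cite{on}, as on compact manifolds \cite{fo} and on the Heisenberg group \cite{cl}. The most general result of this kind that we know is due to Fontana and Morpurgo \cite{fm1}; see also \cite{fm2,mq,fmq}. It applies to integral operators on measure spaces, and it requires the rearranged kernel to be bounded, at every small scale, by an exact power with a logarithmically small error. This condition is only sufficient. It is not suited to kernels that oscillate from scale to scale, and it cannot be read off the diagonal of the heat kernel. Two questions thus remain. Exactly when is $\mathcal{A}(\beta)$ finite? Is this property really stronger than its two consequences above?

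Our first theorem answers the second question, with no assumption on the semigroup.

\begin{theorem}\label{th1.2}
Let $e^{-tL}$ be Markov, and let $\alpha>0$, $1<p<\infty$ and $\beta>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal{A}(\beta)<\infty$.
\item[(ii)] There is $C$ such that for all $u\in H^{\alpha,p}$,
\begin{equation*}
\ln\int_{\{|u|\geq1\}}e^{|u|}d\mu\leq\frac{\|u\|_{\alpha,p}^{p}}{p(p'\beta)^{p-1}}+C.
\end{equation*}
\item[(iii)] There is $C$ such that for all $u\in H^{\alpha,p}$ and all $q\in[p,\infty)$,
\begin{equation*}
\|u\|_{q}^{p'}\leq\left(\frac{q}{ep'\beta}+C\right)\|u\|_{\alpha,p}^{p'}.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{remark}
It is elementary that (ii) or (iii) gives (i) for every smaller exponent. The content of the theorem is that nothing is lost, and this is false for general normed spaces of functions. For example, the standard Gaussian measure $\gamma$ on $\mathbb{R}$ satisfies $\int e^{c|x|}d\gamma\leq2e^{c^{2}/2}$ for all $c$, while $\int e^{x^{2}/2}d\gamma=\infty$. For first order gradient norms, a statement like Theorem \ref{th1.2} follows from the capacitary form of Moser's inequality due to Maz'ya \cite{ma}. That argument truncates $u$, which is not possible for higher orders. A different equivalence, between critical and subcritical suprema on $\mathbb{R}^{n}$, is proved in \cite{llz}.
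\end{remark}

For the first question we assume that the semigroup has local dimension $n$ in the sense of Varopoulos \cite{va}: for some $A\geq1$,
\begin{equation}\label{1.2}
\|e^{-tL}\|_{1\rightarrow\infty}\leq At^{-n/2},\qquad 0<t\leq1.
\end{equation}
Here $n>0$ is a real number, and the size of $A$ has no influence on the exponent. In order to include gradients, we allow potentials of the form $T=GR$, where $R$ is any linear operator that is bounded from $L^{r}(X;\mathbb{C}^{m})$ to $L^{r}(X)$ for all $r$ in a neighborhood of $p$. Put
\begin{align*}
\mathcal{A}_{T}(\beta)&=\sup_{\|f\|_{p}\leq1}\int_{\{|Tf|\geq1\}}e^{\beta|Tf|^{p'}}d\mu,\\
\mathcal{W}_{T}(\beta)&=\sup_{\|f\|_{p}\leq1}\;\sup_{s\geq1}\;e^{\beta s^{p'}}\mu\{|Tf|>s\},\\
\Theta(t)&=\|e^{-t(1+L)}T\|_{p\rightarrow\infty}^{p'}.
\end{align*}
The choice $R=I$ gives $\mathcal{A}_{T}=\mathcal{A}$.

\begin{theorem}\label{th1.3}
Let $e^{-tL}$ be Markov and satisfy \eqref{1.2}. Let $0<\alpha<n$, $p=n/\alpha$ and $\beta>0$. Then
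\begin{equation*}
1+\mathcal{A}_{T}(\beta)\thicksim1+\mathcal{W}_{T}(\beta)\thicksim\sup_{0<t\leq1}t^{n/2}e^{\beta\Theta(t)},
\end{equation*}
with constants depending only on $n$, $p$, $\beta$, $A$ and the bounds for $R$. In particular, $\mathcal{A}_{T}(\beta)<\infty$ if and only if there is $C$ such that
\begin{equation}\label{1.3}
\beta\,\Theta(t)\leq\frac{n}{2}\ln\frac{1}{t}+C,\qquad 0<t\leq1.
\end{equation}
\end{theorem}

\begin{remark}
If $R=I$ and $p_{s}(x,y)$ is the heat kernel, we shall see that
\begin{equation}\label{1.4}
\Theta(t)=\operatorname*{ess\,sup}_{x}\int_{X}\left(\frac{1}{\Gamma(\frac{\alpha}{2})}\int_{t}^{1}s^{\frac{\alpha}{2}-1}p_{s}(x,y)ds\right)^{p'}d\mu(y)+O(1).
\end{equation}
Assumption \eqref{1.2} cannot be dropped: Remark \ref{re4.3} gives a Markov semigroup with $\mathcal{W}_{G}(1)<\infty$ and $\mathcal{A}(1)=\infty$. On the other hand, any Adams inequality forces \eqref{1.2} with $n=\alpha p$ up to a logarithmic factor (Lemma \ref{lm3.2}).
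\end{remark}

For $p=2$ the criterion involves only the diagonal, and its sufficiency does not need the Markov property. Let
\begin{equation*}
Z(t)=\frac{1}{\Gamma(\frac{n}{2})}\left\|\int_{t}^{1}s^{\frac{n}{2}-1}e^{-sL}ds\right\|_{1\rightarrow\infty}.
\end{equation*}
For a continuous heat kernel and a measure of full support, the norm on the right equals $\sup_{x}\int_{t}^{1}s^{\frac{n}{2}-1}p_{s}(x,x)ds$.

\begin{theorem}\label{th1.4}
Let $L\geq0$ be any self-adjoint operator satisfying \eqref{1.2}, and let $p=2$, $\alpha=n/2$. Then
\begin{equation*}
1+\mathcal{A}(\beta)\leq C(n,\beta,A)\sup_{0<t\leq1}t^{n/2}e^{\beta Z(t)}.
\end{equation*}
If $e^{-tL}$ is Markov, the two sides are comparable.
\end{theorem}

Thus the Euclidean bound on the heat kernel alone yields the exponent of Theorem \ref{th1.1}.

\begin{corollary}\label{co1.5}
If $L\geq0$ is self-adjoint and $\|e^{-tL}\|_{1\rightarrow\infty}\leq(4\pi t)^{-n/2}$ for $0<t\leq1$, then
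\begin{equation*}
\int_{\{|u|\geq1\}}\exp\left((4\pi)^{n/2}\,\Gamma\left(\tfrac{n}{2}+1\right)|u|^{2}\right)d\mu\leq C(n)
\end{equation*}
whenever $\|(1+L)^{n/4}u\|_{2}\leq1$.
\end{corollary}

We give two applications. The first concerns fractals, where $t^{n/2}p_{t}(x,x)$ need not converge as $t\rightarrow0$ (see Kajino \cite{ka}). Let $K$ be a compact metric space covered by the images of continuous injections $F_{1},\dots,F_{N}:K\rightarrow K$, $N\geq2$. Let $0<r_{i}<1$ and define $d$ by $\sum_{i}r_{i}^{d}=1$. We assume the following.
\begin{itemize}
\item[(F1)] $\mu$ is a Borel probability measure of full support with $\mu(F_{i}(B))=r_{i}^{d}\mu(B)$ for all Borel sets $B$. There is an open set $U$ of full measure such that the sets $F_{i}(U)$ are disjoint open subsets of $U$.
\item[(F2)] $(\mathcal{E},\mathcal{F})$ is a regular Dirichlet form on $L^{2}(K,\mu)$ such that $\mathcal{F}=\{u\in C(K):u\circ F_{i}\in\mathcal{F}\text{ for all }i\}$ and
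\begin{equation*}
\mathcal{E}(u)=\sum_{i}r_{i}^{-1}\mathcal{E}(u\circ F_{i}),\qquad \Big(\operatorname*{osc}_{K}u\Big)^{2}\leq C\mathcal{E}(u).
\end{equation*}
\end{itemize}
These conditions hold for post-critically finite self-similar sets with a regular harmonic structure \cite{ki}, such as the Sierpi\'nski gasket, and for the planar Sierpi\'nski carpet \cite{kz,bbkt}. In these examples $K\setminus U$ is the usual boundary. The Dirichlet Laplacian is the operator of the form $\mathcal{E}$ on $\{u\in\mathcal{F}:u=0\text{ on }K\setminus U\}$.

\begin{theorem}\label{th1.6}
Assume {\rm(F1)} and {\rm(F2)}, and let $L$ be the Dirichlet Laplacian. Let $n=\frac{2d}{d+1}$, $0<\alpha<n$, $p=n/\alpha$ and $R=I$. Then the limit
\begin{equation*}
\beta_{*}=\lim_{t\rightarrow0}\frac{n\ln(1/t)}{2\,\Theta(t)}
\end{equation*}
exists in $(0,\infty)$, and $\mathcal{A}(\beta)<\infty$ if and only if $\beta\leq\beta_{*}$.
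\end{theorem}

We have no closed formula for $\beta_{*}$. The theorem says that the endpoint is nevertheless admissible.

The second application has explicit constants. Let $\Sigma_{+}$ be the positive roots of a finite reflection group on $\mathbb{R}^{d}$, with reflections $\sigma_{\zeta}$ and invariant multiplicities $k_{\zeta}\geq0$. The Dunkl operators and the associated measure are
\begin{equation*}
D_{j}u(x)=\partial_{j}u(x)+\sum_{\zeta\in\Sigma_{+}}k_{\zeta}\zeta_{j}\frac{u(x)-u(\sigma_{\zeta}x)}{\langle\zeta,x\rangle},\qquad
d\mu=\prod_{\zeta\in\Sigma_{+}}|\langle\zeta,x\rangle|^{2k_{\zeta}}dx.
\end{equation*}
Put $D=(D_{1},\dots,D_{d})$, $L=-\sum_{j}D_{j}^{2}$, $n=d+2\sum_{\zeta\in\Sigma_{+}}k_{\zeta}$ and $\omega=n\,\mu\{|x|<1\}$. Velicu and Yessirkegenov \cite{vy} proved a Trudinger inequality for $D$. Sharp inequalities for the ordinary gradient with monomial weights are due to Lam \cite{la}. To our knowledge the sharp exponent for the Dunkl operators was not known.

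\begin{theorem}\label{th1.7}
{\rm(a)} Let $0<\alpha<n$ and $p=n/\alpha$. Then $\mathcal{A}(\beta)<\infty$ if and only if
\begin{equation*}
\beta\leq\frac{n}{\omega}\left(\frac{2^{\alpha-1}\omega\,\Gamma(\frac{n}{2})\Gamma(\frac{\alpha}{2})}{\Gamma(\frac{n-\alpha}{2})}\right)^{\frac{n}{n-\alpha}}.
\end{equation*}
{\rm(b)} Let $n\geq2$. There is $C>0$ such that
\begin{equation*}
\int_{\{|u|\geq1\}}\exp\left(n\omega^{\frac{1}{n-1}}|u|^{\frac{n}{n-1}}\right)d\mu\leq C
\end{equation*}
for all $u\in C_{0}^{\infty}(\mathbb{R}^{d})$ with $\int(|Du|^{2}+|u|^{2})^{n/2}d\mu\leq1$. The exponent $n\omega^{\frac{1}{n-1}}$ cannot be increased.
\end{theorem}

No invariance of $u$ under the group is assumed.

Section 2 fixes the notation and contains three elementary lemmas. Theorem \ref{th1.2} is proved in Section 3, and Theorems \ref{th1.3} and \ref{th1.4} in Section 4. Sections 5 and 6 treat self-similar sets and Dunkl operators.

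\section{Notations and preliminaries}

The letter $C$ denotes constants that depend only on the fixed data and may change from line to line. We write $x\lesssim y$ for $x\leq Cy$, and $x\thicksim y$ when also $y\lesssim x$.

\subsection{Truncated potentials}
Throughout the paper,
\begin{equation*}
a=\frac{\alpha}{2},\qquad\kappa=ap,\qquad w(s)=\frac{s^{a-1}}{\Gamma(a)},\qquad P_{s}=e^{-s(1+L)},\qquad t_{j}=e^{-j/\kappa}.
\end{equation*}
Thus $t_{j}^{a}=e^{-j/p}$, and $\kappa=n/2$ when $p=n/\alpha$. We have $G=\int_{0}^{\infty}w(s)P_{s}ds$, and we set $G_{t}=\int_{t}^{\infty}w(s)P_{s}ds$. Note that
\begin{equation}\label{2.1}
P_{t}G=\int_{t}^{\infty}w(s-t)P_{s}ds.
\end{equation}
A Markov semigroup is contractive on every $L^{r}$. Hence
\begin{equation}\label{2.2}
\|G\|_{r\rightarrow r}\leq1,\qquad\|G-G_{t}\|_{r\rightarrow r}\lesssim t^{a},\qquad1\leq r\leq\infty.
\end{equation}
It is also bounded analytic on $L^{p}$ for $1<p<\infty$ (see \cite{da}, Theorem 1.4.2), so that
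\begin{equation}\label{2.3}
\|(1+L)^{a}P_{t}\|_{p\rightarrow p}\lesssim t^{-a}.
\end{equation}

\subsection{Rearrangements}
Let $u^{*}(\tau)=\inf\{s\geq0:\mu\{|u|>s\}\leq\tau\}$. We use without comment the inequalities
\begin{equation*}
u^{*}(\tau)\leq\tau^{-1/p}\|u\|_{p},\quad(u+v)^{*}\leq u^{*}+\|v\|_{\infty},\quad(u+v)^{*}(2\tau)\leq u^{*}(\tau)+v^{*}(\tau).
\end{equation*}

\begin{lemma}\label{lm2.1}
Let $e^{-tL}$ be Markov and let $\|P_{t}\|_{1\rightarrow\infty}\leq1/\tau$ with $0<\tau\leq1$. If $\beta u^{*}(\sigma)^{p'}\leq b+\ln\frac{1}{\sigma}$ for $0<\sigma\leq1$, then $\beta\|P_{t}u\|_{\infty}^{p'}\leq b+1+\ln\frac{1}{\tau}$.
\end{lemma}
\begin{proof}
Splitting $u$ at the height $u^{*}(\tau)$ gives
\begin{equation*}
\|P_{t}u\|_{\infty}\leq u^{*}(\tau)+\frac{1}{\tau}\|(|u|-u^{*}(\tau))_{+}\|_{1}=\frac{1}{\tau}\int_{0}^{\tau}u^{*}(\sigma)d\sigma.
\end{equation*}
Now apply Jensen's inequality.
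\end{proof}

\subsection{Stability of the critical norm}
At the critical exponent we can afford a bounded error in the $p'$-th power of a norm, but not in the norm itself. For small real $\eta$ define $r$ by $\frac{1}{r}=\frac{1}{p}+\eta$. For a function $g$ and an operator $S$ put
\begin{equation*}
[g]_{\eta}=\|g\|_{r'},\qquad[S]_{\eta}=\|S\|_{r\rightarrow\infty}=\sup_{\phi}\,[S^{*}\phi]_{\eta},
\end{equation*}
where $\phi\in L^{1}\cap L^{\infty}$ and $\|\phi\|_{1}\leq1$. We write $\eta'=(p'-1)\eta$.

\begin{lemma}\label{lm2.2}
If $g_{1},g_{2}$ are two functions, or two operators, and $[g_{2}]_{0}<\infty$, then
\begin{equation*}
\left|[g_{1}]_{0}^{p'}-[g_{2}]_{0}^{p'}\right|\leq p'\big([g_{1}]_{\eta}+[g_{2}]_{\eta}\big)^{p'-1}[g_{1}-g_{2}]_{-\eta'}.
\end{equation*}
\end{lemma}
\begin{proof}
For functions, integrate $\big||g_{1}|^{p'}-|g_{2}|^{p'}\big|\leq p'(|g_{1}|+|g_{2}|)^{p'-1}|g_{1}-g_{2}|$. H\"older's inequality applies because $(p'-1)(\frac{1}{p'}-\eta)+(\frac{1}{p'}+\eta')=1$. For operators, take the supremum over $\phi$.
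\end{proof}

\subsection{A numerical lemma}

\begin{lemma}\label{lm2.3}
Let $N,\Delta,\lambda>0$ satisfy
\begin{equation*}
(N+\Delta)^{1/p'}\leq N^{1/p'}+N^{-1/p}\left(\lambda+\lambda^{1/p}\Delta^{1/p'}\right).
\end{equation*}
Then $\min(N,\Delta)\leq2(2p')^{p}\lambda$.
\end{lemma}
\begin{proof}
We may assume $\Delta\geq\lambda$. By concavity,
\begin{equation*}
\frac{\Delta}{p'}(N+\Delta)^{-1/p}\leq(N+\Delta)^{1/p'}-N^{1/p'}\leq2N^{-1/p}\lambda^{1/p}\Delta^{1/p'}.
\end{equation*}
Hence $\frac{1}{2}\min(N,\Delta)\leq\frac{N\Delta}{N+\Delta}\leq(2p')^{p}\lambda$.
\end{proof}

\section{Proof of Theorem \ref{th1.2}}

In this section $z=\beta|u|^{p'}$. We first show that (ii) or (iii) controls the integral of $e^{z}$ over any range $S\leq z\leq S+\sqrt{S}$. We then show that one such range carries the whole integral, up to a bounded amount.

\begin{lemma}\label{lm3.1}
Assume {\rm(ii)} or {\rm(iii)}, and let $\|u\|_{\alpha,p}\leq1$. Then
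\begin{align}\label{3.1}
&\int_{\{S\leq z\leq S+\sqrt{S}\}}e^{z}d\mu\leq C,\qquad S\geq p;\\
\label{3.2}
&\beta u^{*}(\tau)^{p'}\leq C+\ln\frac{1}{\tau},\qquad0<\tau\leq1.
\end{align}
\end{lemma}
\begin{proof}
Apply (ii) to $p'\beta^{1/p'}S^{1/p}u$, or apply (iii) with $q=p'S$. This gives $\int_{\{z\geq S\}}e^{h(z)}d\mu\leq C$, where, respectively,
\begin{equation*}
h(z)=p'S^{1/p}z^{1/p'}-(p'-1)S\qquad\text{or}\qquad h(z)=S+S\ln\frac{z}{S}.
\end{equation*}
In both cases $h(S)=S$, $h'(S)=1$ and $h''\geq-1/S$ on $[S,\infty)$. So $h(z)\geq z-\frac{1}{2}$ on $[S,S+\sqrt{S}]$, which proves \eqref{3.1}. Using \eqref{3.1} for $S,S+1,S+2,\dots$ we get $\mu\{z\geq S\}\lesssim e^{-S}$ for $S\geq p$, and \eqref{3.2} follows.
\end{proof}

For real $j\geq2$ put $U_{j}=\beta^{1/p'}G_{t_{j}}$, and put $U_{\infty}=\beta^{1/p'}G$.

\begin{lemma}\label{lm3.2}
Assume that \eqref{3.2} holds whenever $\|u\|_{\alpha,p}\leq1$. Then
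\begin{equation}\label{3.3}
\|P_{t}\|_{1\rightarrow\infty}\lesssim t^{-\kappa}\ln^{2p}\frac{e}{t},\qquad0<t\leq1,
\end{equation}
and there is $B>0$ such that, for $j\geq2$,
\begin{equation}\label{3.4}
\|U_{j}\|_{1\rightarrow\infty}\lesssim j^{2p}e^{j/p'},\qquad\|U_{j}\|_{p\rightarrow\infty}^{p'}\leq N_{j}:=j+B\ln j.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{3.2} and \eqref{2.2} we have $\|G\|_{p\rightarrow q}\leq Cq$ for $q\geq2p$. With \eqref{2.3} this gives $\|P_{t}\|_{p\rightarrow q}\leq Cqt^{-a}$. We use Coulhon's extrapolation argument \cite{co}, keeping track of $q$. Define $\theta\in[\frac{1}{2p},1)$ by $\frac{1}{p}=\theta+\frac{1-\theta}{q}$. Let $\phi\in L^{1}\cap L^{\infty}$ with $\|\phi\|_{1}\leq1$, and let $M=\sup_{0<t\leq1}t^{a/\theta}\|P_{t}\phi\|_{q}$, which is finite. Since
\begin{equation*}
\|P_{t}\phi\|_{q}\leq Cqt^{-a}\|P_{t/2}\phi\|_{p}\leq Cqt^{-a}\|P_{t/2}\phi\|_{q}^{1-\theta},
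\end{equation*}
we have $M\leq CqM^{1-\theta}$, so $M\leq(Cq)^{1/\theta}$. Moreover $\|P_{t}\phi\|_{2}^{2}\leq\|P_{t}\phi\|_{q}^{q'}$. Therefore
\begin{equation*}
\|P_{2t}\|_{1\rightarrow\infty}=\|P_{t}\|_{1\rightarrow2}^{2}\leq(Cqt^{-a})^{q'/\theta},\qquad\frac{q'}{\theta}=\frac{pq}{q-p}\leq p+\frac{2p^{2}}{q}\leq2p.
\end{equation*}
The choice $q=2p+\ln\frac{1}{t}$ proves \eqref{3.3}.

The first bound in \eqref{3.4} follows by integration, since $t_{j}^{a-\kappa}=e^{j/p'}$. For the second, let $t'=t_{j}/j$. Then $w(s)\leq(1+C/j)w(s-t')$ for $s\geq t_{j}$. By \eqref{2.1} and positivity, $|G_{t_{j}}f|\leq(1+C/j)P_{t'}G|f|$. Finally, Lemma \ref{lm2.1}, \eqref{3.2} and \eqref{3.3} give $\beta\|P_{t'}G\|_{p\rightarrow\infty}^{p'}\leq j+C\ln j$.
\end{proof}

Fix $f\geq0$ with $\|f\|_{p}\leq1$, and set $v_{j}=(U_{\infty}f)^{*}(e^{-j})$. We call an integer $j\geq1$ \emph{critical} if $v_{j}^{p'}\geq j-2\ln j$.

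\begin{lemma}\label{lm3.3}
Under the assumption of Lemma \ref{lm3.2} there are $j_{*}$ and $C$, independent of $f$, such that any two critical integers $k>j\geq j_{*}$ satisfy $k-j\leq C\ln j$.
\end{lemma}
\begin{proof}
Let $j$ be large and critical. Put
\begin{equation*}
i=j+p\ln j,\qquad l=i+p'(2p+1)\ln j,\qquad m=l+p\ln j.
\end{equation*}
Write $f=f'+f''$ with $f''=f\mathbf{1}_{\{f^{p}>e^{l}\}}$, and let $\varepsilon=\|f''\|_{p}$. Then $\|f''\|_{1}\leq e^{-l/p'}$. By \eqref{3.4} and \eqref{2.2},
\begin{align*}
(U_{\infty}f'')^{*}(e^{-j-1})&\leq\|U_{i}f''\|_{\infty}+e^{(j+1)/p}\|(U_{\infty}-U_{i})f''\|_{p}\\
&\lesssim i^{2p}e^{(i-l)/p'}+e^{(j-i)/p}\lesssim\frac{1}{j}.
\end{align*}
Applying \eqref{3.2} to $Gf'$, we obtain
\begin{equation*}
(j-2\ln j)^{1/p'}\leq v_{j}\leq(j+C)^{1/p'}(1-\varepsilon^{p})^{1/p}+\frac{C}{j}.
\end{equation*}
Since $N_{m}\thicksim j$, it follows that
\begin{equation}\label{3.5}
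N_{m}\varepsilon^{p}\lesssim\ln j.
\end{equation}

There is nothing to prove if $k\leq m$. Let $k>m$ be critical and put $\Delta=N_{k}-N_{m}\geq k-m$. We decompose
\begin{equation*}
U_{\infty}f=\big(U_{m}f+(U_{k}-U_{m})f''\big)+(U_{\infty}-U_{m})f'+(U_{\infty}-U_{k})f''.
\end{equation*}
By \eqref{2.2}, the second term is at most $Ce^{(l-m)/p}=C/j$, and the rearrangement of the third at $e^{-k}$ is at most $C\varepsilon$.

To bound the first term, take $\phi\geq0$ in $L^{1}\cap L^{\infty}$ with $\|\phi\|_{1}\leq1$. By \eqref{3.4} we can write $\|U_{m}\phi\|_{p'}^{p'}=N_{m}-\xi$ with $\xi\geq0$. The functions $U_{m}\phi$ and $(U_{k}-U_{m})\phi$ are nonnegative, so
\begin{equation*}
\|(U_{k}-U_{m})\phi\|_{p'}^{p'}\leq\|U_{k}\phi\|_{p'}^{p'}-\|U_{m}\phi\|_{p'}^{p'}\leq\Delta+\xi.
\end{equation*}
By H\"older's inequality, concavity and Young's inequality,
\begin{align*}
\int\phi\,\big(U_{m}f+(U_{k}-U_{m})f''\big)d\mu&\leq(N_{m}-\xi)^{1/p'}+\varepsilon\xi^{1/p'}+\varepsilon\Delta^{1/p'}\\
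&\leq N_{m}^{-1/p}\left(N_{m}-\frac{\xi}{p'}+\frac{\xi}{p'}+\frac{N_{m}\varepsilon^{p}}{p}\right)+\varepsilon\Delta^{1/p'}.
\end{align*}
Together with \eqref{3.5}, these bounds give
\begin{equation*}
v_{k}\leq N_{m}^{1/p'}+CN_{m}^{-1/p}\left(\ln j+(\ln j)^{1/p}\Delta^{1/p'}\right).
\end{equation*}
On the other hand, $k$ is critical and $x^{-1/p}\ln x$ decreases for large $x$. Hence
\begin{equation*}
v_{k}\geq N_{k}^{1/p'}-(B+2)N_{k}^{-1/p}\ln k\geq N_{k}^{1/p'}-CN_{m}^{-1/p}\ln j.
\end{equation*}
Lemma \ref{lm2.3} now yields $\min(N_{m},\Delta)\lesssim\ln j$. For large $j$ the minimum must be $\Delta$, and so $k-j\leq\Delta+m-j\lesssim\ln j$.
\end{proof}

\textbf{Proof of Theorem \ref{th1.2}}. Assume (i). Let $\rho=\|u\|_{\alpha,p}>0$ and $c=\frac{1}{p}(p'\beta)^{1-p}$. Young's inequality gives $|u|\leq\beta|u/\rho|^{p'}+c\rho^{p}$, and the set $\{|u|\geq1\}$ has measure at most $\rho^{p}$. Treating $\{|u|\geq\rho\}$ and $\{1\leq|u|<\rho\}$ separately, we get
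\begin{equation*}
\int_{\{|u|\geq1\}}e^{|u|}d\mu\leq\mathcal{A}(\beta)e^{c\rho^{p}}+\rho^{p}e^{\rho}\lesssim e^{c\rho^{p}}.
\end{equation*}
This is (ii). Next let $\rho=1$ and $S=q/p'\geq p-1$. Since $x^{S}\leq(S/e)^{S}e^{x}$ for $x\geq0$,
\begin{equation*}
\int z^{S}d\mu\leq\beta^{S}+(S/e)^{S}\mathcal{A}(\beta)\leq C(S/e)^{S}.
\end{equation*}
Hence $\beta\|u\|_{q}^{p'}\leq C^{1/S}S/e\leq S/e+C'$, which is (iii).

Conversely, assume (ii) or (iii). Since $|Gf|\leq G|f|$, it suffices to consider $u=Gf$ with $f\geq0$ and $\|f\|_{p}\leq1$. Then
\begin{equation*}
\int_{\{u\geq1\}}e^{z}d\mu\leq\sum_{j\geq1}\int_{e^{-j}}^{e^{1-j}}e^{z^{*}(\tau)}d\tau,
\end{equation*}
and on the $j$-th interval $z^{*}\leq v_{j}^{p'}\leq j+C$ by \eqref{3.2}. The terms with $j<j_{*}$ have a bounded sum. A non-critical $j$ contributes at most $ej^{-2}$. If any other terms remain, let $j_{0}$ be the least of their indices. By Lemma \ref{lm3.3}, on all of their intervals we have $\tau\leq e^{1-j_{0}}$ and
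\begin{equation*}
z^{*}\leq j_{0}+C\ln j_{0}\leq j_{0}+\sqrt{j_{0}},
\end{equation*}
provided $j_{*}$ was chosen large enough. Their total contribution is therefore at most
\begin{equation*}
e+\int_{\{j_{0}\leq z\leq j_{0}+\sqrt{j_{0}}\}}e^{z}d\mu,
\end{equation*}
which is bounded by \eqref{3.1}. This proves (i).\qed

\section{Proof of Theorems \ref{th1.3} and \ref{th1.4}}

We first work under the hypotheses of Theorem \ref{th1.3} and write $T_{t}=G_{t}R$. Fix $\delta>0$ so small that $1+p\delta<p$, $\kappa\delta'<1$, and $R$ is bounded on $L^{r}$ whenever $|\frac{1}{r}-\frac{1}{p}|\leq\max(\delta,\delta')$, all these $r$ lying in $(1,\infty)$. By \eqref{1.2} and interpolation, $\|P_{s}\|_{r\rightarrow\infty}\lesssim s^{-\kappa/r}e^{-s/2}$ for all $s>0$. Thus
\begin{equation}\label{4.1}
[P_{s}R]_{\eta}\lesssim s^{-a-\kappa\eta}e^{-s/2},\qquad|\eta|\leq\max(\delta,\delta').
\end{equation}
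Integrating against $w(s)$, we get
\begin{equation}\label{4.2}
[T_{t}]_{\delta}\lesssim t^{-\kappa\delta},\qquad[T-T_{t}]_{-\delta'}\lesssim t^{\kappa\delta'},\qquad0<t\leq1.
\end{equation}

\begin{lemma}\label{lm4.1}
For integers $0\leq j\leq k$ and for $0<t\leq1$,
\begin{equation}\label{4.3}
[T_{t_{k}}-T_{t_{j}}]_{0}\lesssim(k-j)^{1/p'},\qquad\Theta(t)=[T_{t}]_{0}^{p'}+O(1).
\end{equation}
If $R=I$, then \eqref{1.4} holds.
\end{lemma}
\begin{proof}
Write $f=\sum_{i\in\mathbb{Z}}f_{i}$, where $f_{i}$ is the restriction of $f$ to the set $\{f^{*}(e^{-i})<|f|\leq f^{*}(e^{-i-1})\}$. Put $b_{i}=e^{-i/p}f^{*}(e^{-i-1})$. Then $\sum_{i}b_{i}^{p}\lesssim\|f\|_{p}^{p}$, and $\|f_{i}\|_{r}\leq e^{-i\eta}b_{i}$ for $\frac{1}{r}=\frac{1}{p}+\eta$. Using \eqref{4.1} with $\eta=\pm\delta$, we find
\begin{equation*}
\|(T_{t_{l+1}}-T_{t_{l}})f\|_{\infty}\lesssim\sum_{i}e^{-\delta|l-i|}b_{i}.
\end{equation*}
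As a sequence in $l$, the right side has $\ell^{p}$ norm $\lesssim\|f\|_{p}$. Summing over $j\leq l<k$ with H\"older's inequality proves the first estimate.

By \eqref{2.1} and \eqref{4.1}, for $\eta=\delta$ and $\eta=-\delta'$,
\begin{equation*}
[P_{t}T-T_{t}]_{\eta}\lesssim\int_{t}^{\infty}|w(s-t)-w(s)|s^{-a-\kappa\eta}ds\lesssim t^{-\kappa\eta}.
\end{equation*}
The integral converges because $\kappa\delta'<1$. The second estimate now follows from \eqref{4.2} and Lemma \ref{lm2.2} with $\eta=\delta$.

Finally let $R=I$ and $S_{t}=\int_{t}^{1}w(s)e^{-sL}ds$. Then $[G_{t}]_{-\delta}+[S_{t}]_{-\delta}\lesssim1$ and
\begin{equation*}
[G_{t}-S_{t}]_{\delta'}\lesssim1+\int_{0}^{1}(1-e^{-s})s^{-1-\kappa\delta'}ds\lesssim1.
\end{equation*}
Lemma \ref{lm2.2} with $\eta=-\delta$ gives $\Theta(t)=[S_{t}]_{0}^{p'}+O(1)$, which is \eqref{1.4}.
\end{proof}

The next lemma is an inequality of Brezis--Wainger type \cite{bw} with the exact leading constant.

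\begin{lemma}\label{lm4.2}
For $0<t\leq1$ and $f\in L^{p}\cap L^{\infty}$,
\begin{equation*}
\|Tf\|_{\infty}\leq(\Theta(t)+C)^{1/p'}\|f\|_{p}+Ct^{a}\|f\|_{\infty}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\tau=t^{\kappa}$, and let $\phi\in L^{1}\cap L^{\infty}$ with $\|\phi\|_{1}\leq1$. Put $g=T_{t}^{*}\phi$ and $h=(T-T_{t})^{*}\phi$. By \eqref{4.2}, $[g]_{\delta}\lesssim\tau^{-\delta}$ and $[h]_{-\delta'}\lesssim\tau^{\delta'}$. The latter bound says that $\int|h|^{q}d\mu\lesssim\tau^{1-q/p'}$, where $\frac{1}{q}=\frac{1}{p'}+\delta'$. Split $h=h_{1}+h_{2}$ with $h_{1}=h\mathbf{1}_{\{|h|\leq\tau^{-1/p'}\}}$. Then
\begin{equation*}
[h_{1}]_{\delta}\lesssim\tau^{-\delta},\qquad[h_{1}]_{-\delta'}\lesssim\tau^{\delta'},\qquad\|h_{2}\|_{1}\lesssim\tau^{1/p}=t^{a}.
\end{equation*}
By Lemma \ref{lm2.2} and \eqref{4.3}, $\|g+h_{1}\|_{p'}^{p'}\leq\Theta(t)+C$. It remains to pair $f$ with $T^{*}\phi=(g+h_{1})+h_{2}$.
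\end{proof}

\textbf{Proof of Theorem \ref{th1.3}}. Let $\mathcal{D}=\sup_{0<t\leq1}t^{\kappa}e^{\beta\Theta(t)}\geq1$. Clearly $\mathcal{W}_{T}(\beta)\leq\mathcal{A}_{T}(\beta)$. If $\|f\|_{p}\leq1$, then
\begin{equation*}
\beta(Tf)^{*}(\sigma)^{p'}\leq\beta+\ln\frac{1+\mathcal{W}_{T}(\beta)}{\sigma},\qquad0<\sigma\leq1.
\end{equation*}
Lemma \ref{lm2.1} with $\tau=t^{\kappa}/A$ gives $\mathcal{D}\leq Ae^{\beta+1}(1+\mathcal{W}_{T}(\beta))$. It remains to show that $\mathcal{A}_{T}(\beta)\lesssim\mathcal{D}$ when $\mathcal{D}<\infty$.

Let $\|f\|_{p}\leq1$ and $v_{j}=\beta^{1/p'}(Tf)^{*}(e^{-j})$. Since $\mu\{|Tf|\geq1\}\lesssim1$,
\begin{equation}\label{4.4}
\int_{\{|Tf|\geq1\}}e^{\beta|Tf|^{p'}}d\mu\lesssim\sum_{j\geq0}\exp\big(v_{j}^{p'}-j\big).
\end{equation}
In this section we put $N_{j}=j+b$, where $b=\ln\mathcal{D}+C_{0}$. We take $C_{0}\geq1$ so large that $\beta(\Theta(t_{j})+C)\leq N_{j}$, with $C$ as in Lemma \ref{lm4.2}.

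Fix $j$. Write $f=f'+f''$ with $f''=f\mathbf{1}_{\{|f|^{p}>e^{j}/N_{j}\}}$, and put $y_{j}=N_{j}^{1/p}\|f''\|_{p}$. By Lemma \ref{lm4.2},
\begin{equation*}
\beta^{1/p'}\|Tf'\|_{\infty}\leq N_{j}^{1/p'}\Big(1-\frac{y_{j}^{p}}{N_{j}}\Big)^{1/p}+CN_{j}^{-1/p}\leq N_{j}^{-1/p}\Big(N_{j}-\frac{y_{j}^{p}}{p}+C\Big).
\end{equation*}
The set where $f''\neq0$ has measure at most $y_{j}^{p}e^{-j}$. So \eqref{4.2} and H\"older's inequality give
\begin{equation*}
\|T_{t_{j}}f''\|_{\infty}\lesssim e^{j\delta}(y_{j}^{p}e^{-j})^{\delta}\|f''\|_{p}=N_{j}^{-1/p}y_{j}^{1+p\delta}.
\end{equation*}
For $k\geq j$ we have, by \eqref{4.3} and \eqref{2.2},
\begin{equation*}
\|(T_{t_{k}}-T_{t_{j}})f''\|_{\infty}+\big((T-T_{t_{k}})f''\big)^{*}(e^{-k})\lesssim N_{j}^{-1/p}y_{j}\big((k-j)^{1/p'}+1\big).
\end{equation*}
Since $1+p\delta<p$, adding these estimates yields
\begin{equation}\label{4.5}
v_{k}\leq N_{j}^{-1/p}\Big(N_{j}+C_{1}-\frac{y_{j}^{p}}{2p}+Cy_{j}(k-j)^{1/p'}\Big),\qquad k\geq j.
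\end{equation}

We finish by the counting method of Garsia used in \cite{ad}. Put $\lambda_{j}=N_{j}+C_{1}-N_{j}^{1/p}v_{j}$. Taking $k=j$ in \eqref{4.5} shows that $\lambda_{j}\geq y_{j}^{p}/(2p)\geq0$. We have $v_{j}^{p'}=N_{j}(1+x)^{p'}$ with $x=(C_{1}-\lambda_{j})/N_{j}\in[-1,C_{1}]$. On this interval $(1+x)^{p'}\leq1+x+Cx_{+}$, and so
\begin{equation}\label{4.6}
v_{j}^{p'}-j\leq b+C-\lambda_{j}.
\end{equation}
Let $\lambda\geq1$, and suppose that $j<k$ and $\lambda_{j},\lambda_{k}\leq\lambda$. Then $y_{j}\lesssim\lambda^{1/p}$ and $v_{k}\geq N_{k}^{1/p'}-\lambda N_{j}^{-1/p}$. By \eqref{4.5} and Lemma \ref{lm2.3}, $\min(j,k-j)\lesssim\lambda$. Hence at most $C\lambda$ indices satisfy $\lambda_{j}\leq\lambda$, and therefore $\sum_{j}e^{-\lambda_{j}}\leq C$. By \eqref{4.4} and \eqref{4.6}, $\mathcal{A}_{T}(\beta)\lesssim e^{b}\lesssim\mathcal{D}$.\qed

\medskip

\textbf{Proof of Theorem \ref{th1.4}}. Here $G=(1+L)^{-\kappa/2}$ with $\kappa=n/2$. Let $E(\lambda)$ be the spectral projection of $1+L$ onto $[1,\lambda]$. For $\phi\in L^{1}\cap L^{\infty}$ with $\|\phi\|_{1}\leq1$, let $\nu$ be the spectral measure of $1+L$ in the state $\phi$. Since $E(\lambda)\leq e\cdot e^{-L/\lambda}$, \eqref{1.2} gives
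\begin{equation}\label{4.7}
\nu([1,\lambda])\leq eA\lambda^{\kappa},\qquad\lambda\geq1.
\end{equation}
Suppose that $|\chi(x)-\mathbf{1}_{\{x\leq1\}}|\lesssim\min(x,1/x)^{\epsilon}$ for some $\epsilon>0$. Summing \eqref{4.7} over dyadic intervals, we get
\begin{equation*}
\int\lambda^{-\kappa}\chi(t\lambda)d\nu(\lambda)=\|GE(1/t)\phi\|_{2}^{2}+O(1),\qquad0<t\leq1.
\end{equation*}
For $\chi(x)=e^{-2x}$ the left side is $\|P_{t}G\phi\|_{2}^{2}$. For $\chi(x)=\frac{1}{\Gamma(\kappa)}\int_{x}^{\infty}s^{\kappa-1}e^{-s}ds$ it is
\begin{equation*}
\frac{1}{\Gamma(\kappa)}\int_{t}^{\infty}s^{\kappa-1}\langle P_{s}\phi,\phi\rangle ds=\frac{1}{\Gamma(\kappa)}\int_{t}^{1}s^{\kappa-1}\langle e^{-sL}\phi,\phi\rangle ds+O(1).
\end{equation*}
A positive semidefinite operator $S$ satisfies $\|S\|_{1\rightarrow\infty}=\sup_{\phi}\langle S\phi,\phi\rangle$. Taking suprema, we conclude that $Z(t)$, $\Theta(t)$ and $\|GE(1/t)\|_{2\rightarrow\infty}^{2}$ differ by bounded amounts. In the Markov case the theorem now follows from Theorem \ref{th1.3}.

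In general, put $E_{j}=E(1/t_{j})$ and $N_{j}=j+b$, where $b=C+\ln\sup_{t}t^{\kappa}e^{\beta Z(t)}$. By the above, \eqref{4.7} and the spectral theorem,
\begin{equation*}
\beta\|GE_{j}\|_{2\rightarrow\infty}^{2}\leq N_{j},\quad\|G(E_{k}-E_{j})\|_{2\rightarrow\infty}^{2}\lesssim k-j,\quad\|G(1-E_{k})\|_{2\rightarrow2}\leq e^{-k/2}.
\end{equation*}
With $f'=E_{j}f$, $f''=f-f'$ and $y_{j}=N_{j}^{1/2}\|f''\|_{2}$, these three bounds give \eqref{4.5}. The rest of the preceding proof used only \eqref{4.4} and \eqref{4.5}.\qed

\medskip

\textbf{Proof of Corollary \ref{co1.5}}. We may take $A=1$, and we have $Z(t)\leq(4\pi)^{-n/2}\Gamma(\frac{n}{2})^{-1}\ln\frac{1}{t}$. For $\beta=(4\pi)^{n/2}\Gamma(\frac{n}{2}+1)$ the supremum in Theorem \ref{th1.4} is therefore equal to $1$.\qed

\begin{remark}\label{re4.3}
We show that for $p=2$ and any $\alpha>1$ there is a Markov semigroup with $\mathcal{W}_{G}(1)<\infty$ and $\mathcal{A}(1)=\infty$.

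Fix $m\geq1$ and a large integer $M$. On $\{1,\dots,m\}$ let $\mu(\{j\})=e^{-M-j}$ and $\psi(j)=\sqrt{M+j}$. Let $\Pi$ be the projection onto the constants, and define
\begin{gather*}
\lambda^{\alpha}=\|\psi\|_{2}^{-2},\qquad\Lambda^{\alpha}=e^{M+m},\\
V=\lambda+\Lambda\Big(\frac{\Pi\psi}{\psi}-1\Big),\qquad1+L=\Lambda(1-\Pi)+V.
\end{gather*}
Then $(1+L)\psi=\lambda\psi$, so $\|\psi\|_{\alpha,2}=1$, while $\int e^{\psi^{2}}d\mu=m$. We have $1<\Lambda/\lambda\leq((M+m)e^{m})^{1/\alpha}$ and $|\Pi\psi/\psi-1|\leq m/M$. Since $\alpha>1$, it follows that $V\geq\lambda/2\geq1$ for large $M$. Hence $e^{-tL}$ is Markov.

By the min-max principle, all eigenvalues of $1+L$ other than the simple eigenvalue $\lambda$ are at least $\Lambda$. If $f=c\psi/\|\psi\|_{2}+f^{\perp}$ with $f^{\perp}\perp\psi$, then $Gf=c\psi+Gf^{\perp}$ and $\|Gf^{\perp}\|_{\infty}\leq\|f^{\perp}\|_{2}$. Thus, for $\|f\|_{2}\leq1$,
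\begin{equation*}
|Gf(j)|^{2}\leq\psi(j)^{2}+1=1+\ln\frac{1}{\mu(\{j\})}.
\end{equation*}
Now take the direct sum of these examples over $m$, with $M_{m+1}\geq M_{m}+m$. The atoms have masses $e^{-l}$ for distinct integers $l$. So $\mu\{|Gf|>s\}\leq\sum_{l>s^{2}-1}e^{-l}\lesssim e^{-s^{2}}$, whereas $\mathcal{A}(1)\geq m$ for every $m$.
\end{remark}

\section{Proof of Theorem \ref{th1.6}}

Here $\kappa=\frac{d}{d+1}<1$. For a word $\mathbf{i}=i_{1}\dots i_{k}$, possibly empty, put
\begin{equation*}
F_{\mathbf{i}}=F_{i_{1}}\circ\dots\circ F_{i_{k}},\qquad K_{\mathbf{i}}=F_{\mathbf{i}}(K),\qquad\tau_{\mathbf{i}}=(r_{i_{1}}\cdots r_{i_{k}})^{d+1}.
\end{equation*}
By (F1) and (F2),
\begin{equation}\label{5.1}
\mu(K_{\mathbf{i}})=\tau_{\mathbf{i}}^{\kappa},\qquad\Big(\operatorname*{osc}_{K_{\mathbf{i}}}u\Big)^{2}\lesssim\tau_{\mathbf{i}}^{1-\kappa}\mathcal{E}(u).
\end{equation}
For each $x\in K$ and $0<t\leq1$ there is a word with $x\in K_{\mathbf{i}}$ and $t\leq\tau_{\mathbf{i}}\leq Ct$. We begin with some standard heat kernel bounds.

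\begin{lemma}\label{lm5.1}
The bound \eqref{1.2} holds. With $\theta=\frac{1-\kappa}{2}$ we have, for $0<s\leq1$,
\begin{align}\label{5.2}
&\|p_{s}(x,\cdot)-p_{s}(x',\cdot)\|_{\infty}\lesssim(\tau_{\mathbf{i}}/s)^{\theta}s^{-\kappa},&&x,x'\in K_{\mathbf{i}};\\
\label{5.3}
&p_{\tau_{\mathbf{i}}s}(F_{\mathbf{i}}x,F_{\mathbf{i}}y)\geq\tau_{\mathbf{i}}^{-\kappa}p_{s}(x,y),&&x,y\in K.
\end{align}
\end{lemma}
\begin{proof}
Comparing $u(x)$ with its mean over a cell with $\tau_{\mathbf{i}}\thicksim s$, we get from \eqref{5.1}
\begin{equation*}
\|u\|_{\infty}^{2}\lesssim s^{-\kappa}\big(\|u\|_{2}^{2}+s\mathcal{E}(u)\big).
\end{equation*}
Since $s\mathcal{E}(e^{-sL}f)\leq\|f\|_{2}^{2}$, this gives $\|e^{-sL}\|_{2\rightarrow\infty}^{2}\lesssim s^{-\kappa}$, and hence \eqref{1.2}. It follows that $\mathcal{E}(e^{-sL}f)\lesssim s^{-1-\kappa}\|f\|_{1}^{2}$, and \eqref{5.1} then gives \eqref{5.2}. In particular the heat kernel is continuous.

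The set $F_{\mathbf{i}}(U)$ is an open subset of $U$. It meets no other cell of the same generation, because $U$ is dense. By (F2), the map $v\mapsto v\circ F_{\mathbf{i}}$ is therefore a bijection from the functions in $\mathcal{F}$ vanishing off $F_{\mathbf{i}}(U)$ onto those vanishing off $U$. Moreover
\begin{equation*}
\|v\|_{2}^{2}=\tau_{\mathbf{i}}^{\kappa}\|v\circ F_{\mathbf{i}}\|_{2}^{2},\qquad\mathcal{E}(v)=\tau_{\mathbf{i}}^{\kappa-1}\mathcal{E}(v\circ F_{\mathbf{i}}).
\end{equation*}
So the right side of \eqref{5.3} is the Dirichlet heat kernel of $F_{\mathbf{i}}(U)$ at time $\tau_{\mathbf{i}}s$. Dirichlet heat kernels increase with the domain (see \cite{fot}, Section 4.4), and \eqref{5.3} follows.
\end{proof}

For $0\leq t\leq1$ define
\begin{equation*}
g_{x,t}=\int_{t}^{1}w(s)p_{s}(x,\cdot)ds,\qquad\Psi(x,t)=\|g_{x,t}\|_{p'}^{p'},\qquad\Psi(t)=\sup_{x\in K}\Psi(x,t).
\end{equation*}
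By \eqref{1.4}, $\Theta(t)=\Psi(t)+O(1)$ for $t>0$. The key point is that $\Psi$ is superadditive in $\ln\frac{1}{t}$, up to a constant.

\begin{lemma}\label{lm5.2}
There is $C_{0}$ such that $\Psi(tt')\geq\Psi(t)+\Psi(t')-C_{0}$ for $0<t,t'\leq1$. Moreover $\Psi(t)\rightarrow\infty$ as $t\rightarrow0$.
\end{lemma}
\begin{proof}
Let $x'\in K$. By \eqref{5.3},
\begin{equation*}
\int_{\tau_{\mathbf{i}}t'}^{\tau_{\mathbf{i}}}w(s)p_{s}(F_{\mathbf{i}}x',F_{\mathbf{i}}y)ds\geq\tau_{\mathbf{i}}^{a-\kappa}g_{x',t'}(y)=\mu(K_{\mathbf{i}})^{-1/p'}g_{x',t'}(y).
\end{equation*}
Since $(\xi_{1}+\xi_{2})^{p'}\geq\xi_{1}^{p'}+\xi_{2}^{p'}$ for $\xi_{1},\xi_{2}\geq0$, we obtain
\begin{equation}\label{5.4}
\Psi(F_{\mathbf{i}}x',\tau_{\mathbf{i}}t')\geq\Psi(F_{\mathbf{i}}x',\tau_{\mathbf{i}})+\Psi(x',t'),\qquad0\leq t'\leq1.
\end{equation}

Given $x$ and $t>0$, choose $\mathbf{i}$ with $x\in K_{\mathbf{i}}$ and $t\leq\tau_{\mathbf{i}}\leq Ct$. We compare $g_{1}=g_{x,t}$ with $g_{2}=g_{F_{\mathbf{i}}x',\tau_{\mathbf{i}}}$. As in \eqref{4.2}, $[g_{1}]_{\delta}+[g_{2}]_{\delta}\lesssim t^{-\kappa\delta}$. Let $\frac{1}{r}=\frac{1}{p}-\delta'$, and take $\delta$ so small that $\kappa\delta'<\theta/r$. Interpolating \eqref{5.2} with the trivial $L^{1}$ bound, we find
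\begin{equation*}
[g_{1}-g_{2}]_{-\delta'}\lesssim\int_{t}^{\tau_{\mathbf{i}}}s^{\kappa\delta'}\frac{ds}{s}+\int_{\tau_{\mathbf{i}}}^{1}s^{\kappa\delta'}\Big(\frac{\tau_{\mathbf{i}}}{s}\Big)^{\theta/r}\frac{ds}{s}\lesssim t^{\kappa\delta'}.
\end{equation*}
By Lemma \ref{lm2.2}, $\Psi(F_{\mathbf{i}}x',\tau_{\mathbf{i}})\geq\Psi(x,t)-C_{0}$. Since $\Psi$ is nonincreasing and $tt'\leq\tau_{\mathbf{i}}t'$, \eqref{5.4} gives $\Psi(tt')\geq\Psi(x,t)+\Psi(x',t')-C_{0}$. Taking suprema over $x$ and $x'$ proves the first claim.

If the second claim were false, $\Psi(\cdot,0)$ would be bounded. Apply \eqref{5.4} with $t'=0$ and a one-letter word $i$, multiply by $r_{i}^{d}$, sum over $i$ and integrate in $x'$. With $\tau=\max_{i}r_{i}^{d+1}<1$ this gives
\begin{equation*}
\int\Psi(x,0)d\mu\geq\int\Psi(x,\tau)d\mu+\int\Psi(x,0)d\mu.
\end{equation*}
Then $\int_{\tau}^{1}w(s)e^{-sL}ds=0$, contradicting the spectral theorem.
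\end{proof}

\textbf{Proof of Theorem \ref{th1.6}}. The function $s\mapsto\Psi(e^{-s})-C_{0}$ is nondecreasing and superadditive. By Fekete's lemma,
\begin{equation*}
\gamma:=\lim_{s\rightarrow\infty}\frac{\Psi(e^{-s})}{s}=\sup_{s>0}\frac{\Psi(e^{-s})-C_{0}}{s}.
\end{equation*}
We have $\gamma>0$ because $\Psi$ is unbounded, and $\gamma<\infty$ by \eqref{4.3}. So $\beta_{*}=\kappa/\gamma$ exists. Since the limit is also a supremum, $\Theta(t)\leq\gamma\ln\frac{1}{t}+C$. Thus \eqref{1.3} holds exactly for $\beta\leq\beta_{*}$, and Theorem \ref{th1.3} completes the proof.\qed

\section{Proof of Theorem \ref{th1.7}}

We use the following results of R\"osler \cite{r1,r2}. The Dunkl heat semigroup is Markov and preserves constants. For each $x$ there is a probability measure $\nu_{x}$ on $\{|\xi|\leq|x|\}$ such that
\begin{equation}\label{6.1}
p_{s}(x,y)=\int h_{s}(\rho)d\nu_{x}(\xi),\qquad h_{s}(r)=\frac{2^{1-n}}{\omega\Gamma(\frac{n}{2})}s^{-n/2}e^{-r^{2}/4s},
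\end{equation}
where $\rho=(|x|^{2}+|y|^{2}-2\langle\xi,y\rangle)^{1/2}$. In particular \eqref{1.2} holds. The kernel is smooth, and its explicit formula gives, with $D_{j}$ acting in $y$,
\begin{equation}\label{6.2}
D_{j}p_{s}(x,y)=\frac{x_{j}-y_{j}}{2s}p_{s}(x,y).
\end{equation}
The operators $D_{j}$ are antisymmetric with respect to $\mu$. We also need the theorem of Amri and Sifi \cite{as} that the Riesz transforms $L^{-1/2}D_{j}$ are bounded on $L^{r}(\mu)$ for $1<r<\infty$.

The first identity below is well known (see \cite{tx}). The second one will handle the gradient.

\begin{lemma}\label{lm6.1}
For every $x$ and every Borel function $F\geq0$ on $[0,\infty)$,
\begin{align}\label{6.3}
\iint F(\rho)d\nu_{x}(\xi)d\mu(y)&=\omega\int_{0}^{\infty}F(r)r^{n-1}dr,\\
\label{6.4}
\iint|x-y|^{2}F(\rho)d\nu_{x}(\xi)d\mu(y)&=\omega\int_{0}^{\infty}F(r)r^{n+1}dr.
\end{align}
\end{lemma}
\begin{proof}
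By uniqueness of the Laplace transform it suffices to take $F=h_{s}$, $s>0$. Then both sides of \eqref{6.3} equal $1$, and the right side of \eqref{6.4} equals $2ns$. Since $\sum_{j}D_{j}y_{j}=n$, \eqref{6.2} and integration by parts give
\begin{equation*}
\int|x-y|^{2}p_{s}(x,y)d\mu(y)=2s\sum_{j}\int(x_{j}-y_{j})D_{j}p_{s}(x,y)d\mu(y)=2ns.\qedhere
\end{equation*}
\end{proof}

\textbf{Proof of Theorem \ref{th1.7}}. (a) Let $g(r)=\int_{t}^{1}w(s)h_{s}(r)ds$. By \eqref{6.1}, Jensen's inequality and \eqref{6.3}, the integral in \eqref{1.4} is at most $\omega\int_{0}^{\infty}g^{p'}r^{n-1}dr$, with equality at $x=0$. By Fatou's lemma this value is also the essential supremum. A change of variables shows that $g(r)=c\,r^{\alpha-n}\chi(r)$, where
\begin{equation*}
c=\frac{2^{1-\alpha}\Gamma(\frac{n-\alpha}{2})}{\omega\Gamma(\frac{n}{2})\Gamma(\frac{\alpha}{2})},\qquad\chi(r)=\frac{1}{\Gamma(\frac{n-\alpha}{2})}\int_{r^{2}/4}^{r^{2}/4t}s^{\frac{n-\alpha}{2}-1}e^{-s}ds.
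\end{equation*}
We have $\chi\lesssim(r/\sqrt{t})^{n-\alpha}$ for $r\leq\sqrt{t}$, and $\chi\lesssim1/r$ for $r\geq1$. In between, $0\leq1-\chi\lesssim r^{n-\alpha}+\sqrt{t}/r$. Hence
\begin{equation*}
\Theta(t)=\omega c^{p'}\int_{0}^{\infty}\chi(r)^{p'}\frac{dr}{r}+O(1)=\frac{\omega c^{p'}}{2}\ln\frac{1}{t}+O(1).
\end{equation*}
So \eqref{1.3} holds if and only if $\beta\leq n/(\omega c^{p'})$, as claimed.

(b) Take $\alpha=1$, $p=n$ and
\begin{equation*}
R(f_{0},\dots,f_{d})=(1+L)^{-1/2}\Big(f_{0}-\sum_{j=1}^{d}D_{j}f_{j}\Big).
\end{equation*}
The operator $L^{1/2}(1+L)^{-1/2}=(1-(1+L)^{-1})^{1/2}$ is bounded on every $L^{r}$, since the binomial series converges absolutely. By the theorem of Amri and Sifi, $R$ is bounded on $L^{r}$ for $1<r<\infty$. Moreover $u=T(u,Du)$.

By \eqref{6.1} and \eqref{6.2}, the kernel of $P_{t}T$ is the vector
\begin{equation*}
\int\big(g_{0}(\rho),(x-y)g_{1}(\rho)\big)d\nu_{x}(\xi),
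\end{equation*}
where
\begin{equation*}
g_{0}=\int_{t}^{\infty}e^{-s}h_{s}\,ds,\qquad g_{1}=\int_{t}^{\infty}e^{-s}h_{s}\frac{ds}{2s}.
\end{equation*}
Let $\Phi(r,v)=(g_{0}(r)^{2}+vg_{1}(r)^{2})^{n'/2}$. By Jensen's inequality, the $n'$-th power of the length of this vector is at most $\int\Phi(\rho,|x-y|^{2})d\nu_{x}$. As $n'\leq2$, the function $\Phi$ is concave in $v$, and so
\begin{equation*}
\Phi(\rho,|x-y|^{2})\leq\Phi(\rho,\rho^{2})+\partial_{v}\Phi(\rho,\rho^{2})\big(|x-y|^{2}-\rho^{2}\big).
\end{equation*}
By Lemma \ref{lm6.1} the last term has integral zero. Its two parts are finite because $0\leq v\partial_{v}\Phi\leq\Phi$. Therefore
\begin{equation*}
\Theta(t)\leq\omega\int_{0}^{\infty}\big(g_{0}(r)+rg_{1}(r)\big)^{n'}r^{n-1}dr.
\end{equation*}
From the formula for $h_{s}$, the sum $g_{0}+rg_{1}$ is $O(t^{(1-n)/2})$ for $r\leq\sqrt{t}$ and $O(e^{-r/2})$ for $r\geq1$. In between we use
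\begin{equation*}
rg_{1}(r)\leq\int_{0}^{\infty}\frac{r}{2s}h_{s}(r)ds=\frac{r^{1-n}}{\omega},\qquad g_{0}(r)\leq\int_{0}^{\infty}s^{-1/4}h_{s}(r)ds=Cr^{\frac{3}{2}-n}.
\end{equation*}
This gives $\Theta(t)\leq\frac{1}{2}\omega^{-\frac{1}{n-1}}\ln\frac{1}{t}+C$. Thus \eqref{1.3} holds with $\beta=n\omega^{\frac{1}{n-1}}$, and the inequality follows from Theorem \ref{th1.3}.

For the sharpness, note that $Du=\nabla u$ on radial functions. Moser's functions $u_{\varepsilon}=\min(\ln\frac{1}{\varepsilon},\ln_{+}\frac{1}{|x|})$ satisfy
\begin{equation*}
\int(|\nabla u_{\varepsilon}|^{2}+u_{\varepsilon}^{2})^{n/2}d\mu=\omega\ln\frac{1}{\varepsilon}+O(1).
\end{equation*}
After normalization, the integral of $\exp(\beta|u_{\varepsilon}|^{n'})$ over $\{|x|<\varepsilon\}$ is at least a constant times $\varepsilon^{\,n-\beta\omega^{-1/(n-1)}}$. This is unbounded as $\varepsilon\rightarrow0$ if $\beta>n\omega^{\frac{1}{n-1}}$. Approximating $u_{\varepsilon}$ by smooth radial functions finishes the proof.\qed

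\end{document}
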